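\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\Ph}{\widehat{P}}
\newcommand{\Pt}{\widetilde{P}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Gossip Kalman Filtering: Convergence at Every Sensor and Exact Tails under Centralized Detectability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The paper determines when the gossip interactive Kalman filter (GIKF) of Kar and Moura converges, and how heavy the tail of its limiting error covariance is. The signal matrix and the process noise covariance are arbitrary. We show that:
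1) on a connected aperiodic network, the GIKF has a limit law independent of the positive definite prior if and only if the centralized system is detectable, and a spectral criterion covers every other protocol;
2) the covariances then converge jointly at all sensors, exponentially fast unless the noise fails to excite a mode on the unit circle; and
3) the invariant measure has tail $x^{-\kappa+o(1)}$ with $\kappa$ explicit, and the moments of order $s$ stay bounded at all sensors if and only if $s<\kappa$.
A four-sensor example shows that the $o(1)$ may decay arbitrarily slowly and that an individual sensor need not have a tail exponent. The proofs trace each filtering state backward in time, read its covariance as the value of a control problem, and bound this value by counting the small values of exponential polynomials.
\end{abstract}

\section{Introduction}
\subsection{Background and Motivation}
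This paper studies the gossip interactive Kalman filter (GIKF) introduced by Kar and Moura~\cite{KM}. In the GIKF, randomly matched sensors swap their filtering states, and each sensor then applies one Kalman update with its own observation. The main theorem of~\cite{KM} states that the error covariance is stochastically bounded at every sensor and converges in distribution at a \emph{uniformly selected} sensor. It assumes a connected aperiodic network, stabilizability, and a walk through the network with an invertible observability Grammian. Its proof also uses positive definiteness of the process noise covariance. Three questions are left open there: whether the covariance carried by a given traveling state converges, how the invariant measure depends on the protocol, and what this measure looks like. The later work~\cite{Li} keeps the same hypotheses and obtains large deviation bounds when additional communication is allowed at a rate tending to infinity.

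We replace these hypotheses by a condition that is necessary and sufficient. On a connected aperiodic network it is detectability of the centralized system, and stabilizability is not needed. Under this condition we prove joint convergence at all sensors, identify the priors attracted to the limit, and decide when the convergence is exponential. We show that every traveling state converges and that the limit is continuous in the protocol. We then compute the tail exponent of the invariant measure, which gives the exact range of bounded moments, the critical order included. One might further hope for a tail of exact order $x^{-\kappa}$, or for a tail exponent at each sensor. We show that both statements are false in general.

Random Riccati equations have been studied in several neighboring settings. Bougerol~\cite{Bou} proves convergence for stationary coefficients and invertible signal matrices under observability and controllability conditions, and~\cite{KSM} treats independent packet losses. For one time-invariant sensor, convergence without stabilizability is classical~\cite{dSGG,CW}; see~\cite{RQM} for a recent account. Our condition on the prior is the one of Callier and Winkin~\cite{CW}. For one sensor with packet losses~\cite{Sin}, Mo and Sinopoli~\cite{MS} compute the tail exponent of non-degenerate systems, and power-law tails are studied further in~\cite{PSD}. Park and Sahai~\cite{PS} find the critical probability of independent losses for general systems.

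The closest result on moments is that of Marelli, Sui, Rohr and Fu~\cite{MSRF}, extending~\cite{RMF}. It gives a criterion for a bounded \emph{mean} covariance under a random measurement equation, and leaves the case of equality undecided. Its hypotheses on the switching are verified there for Markov chains with all transition probabilities positive and for Gaussian hidden Markov models. The gossip chain on a sparse graph is of neither kind. For the first moment our criterion has the same form as theirs. It allows any pattern of zero transitions, decides the case of equality, and extends to moments of every order and to the tail itself.

Several of our tools are borrowed. The particle picture is from~\cite{KM}, and backward iteration is standard~\cite{DF}. The grouping of eigenvalues whose ratios are roots of unity is the idea behind the eigenvalue cycles of~\cite{PS} and the blocks of~\cite{RMF,MSRF}. Our proof of exponential decay follows the pattern of Datko's argument~\cite{Dat}. Lemma~\ref{lem:vanish} is a random analogue of null controllability with vanishing energy~\cite{PZ}. Lemma~\ref{lem:zeros} is an elementary weak form of Schmidt's theorem~\cite{Sch}.

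The paper is organized as follows. Section~\ref{sec:gikf} describes the model and its backward representation, and Section~\ref{sec:main} states and discusses the results. Section~\ref{sec:control} develops the control formulation, which Section~\ref{sec:asym} uses to construct the limit. Section~\ref{sec:proofs} proves the main results and Section~\ref{sec:concl} concludes. Appendix~\ref{app:exp} treats exponential polynomials, and Appendix~\ref{app:tech} contains two deferred proofs.

\subsection{Notation and Preliminaries}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the induced norm, and $\operatorname{spr}$ for the spectral radius. The cone of positive semidefinite $M\times M$ matrices is $\mathbb{S}_+^M$, with order $\preceq$. The symbol $T$ as a superscript is the transpose, also for complex vectors, and $*$ is the conjugate transpose. Weak convergence is denoted by $\Longrightarrow$. A sequence of random matrices $X_t$ is \emph{stochastically bounded} if $\sup_t\Pp(\|X_t\|>x)\to0$ as $x\to\infty$.

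The letter $c$ denotes positive constants that may change from one occurrence to the next. They may depend on the model, the protocol and fixed parameters such as the prior, but not on time or on the sample path.

\section{The Gossip Interactive Kalman Filter}\label{sec:gikf}
\subsection{Problem setup}
\textbf{Signal/Observation Model.}
The signal $\mathbf{x}_t\in\mathbb{R}^M$ and the observation of sensor $n\in V=\{1,\dots,N\}$ obey
\[
\mathbf{x}_{t+1}=F\mathbf{x}_t+\mathbf{w}_t,\qquad \mathbf{y}^n_t=C_n\mathbf{x}_t+\mathbf{v}^n_t .
\]
The vectors $\mathbf{x}_0,\mathbf{w}_t,\mathbf{v}^n_t$ are independent centered Gaussians with covariances $\Ph_0\succeq0$, $Q\succeq0$ and $R_n\succ0$. Replacing $C_n$ by $R_n^{-1/2}C_n$, we take $R_n=I$. Let $C$ be the matrix obtained by stacking $C_1,\dots,C_N$.

\textbf{Communication Model.}
The matchings $A(t)$, $t\in\mathbb{Z}$, are i.i.d.\ symmetric permutation matrices, independent of the signal and the noises. Their law is the \emph{protocol}, and $\Ab=\Ee A(t)$. The partner of $n$ in slot $t$ is ${\to}(n,t)$, which equals $n$ if $n$ is unmatched.

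\textbf{Algorithm GIKF.}
Every sensor starts from the prior $\Ph_0$. In each slot it takes over its partner's state and updates it with its own observation. The conditional prediction error covariances therefore satisfy
\begin{equation}\label{eq:gikf}
\Ph^n_{t+1}=f_n\bigl(\Ph_t^{{\to}(n,t)}\bigr),\qquad
f_n(X)=Q+F\bigl[X-XC_n^T(I+C_nXC_n^T)^{-1}C_nX\bigr]F^T .
\end{equation}
Throughout, $q$ is uniform on $V$ and independent of the matchings. The state that starts at sensor $n$ is held at time $t$ by sensor $p_n(t)$, where $p_n(0)=n$ and $p_n(t+1)={\to}(p_n(t),t)$.

The following are the hypotheses of~\cite{KM}. None of them is in force unless stated.

\textbf{Assumption C.1}: $\Ab$ is irreducible and aperiodic.

\textbf{Assumption S.1}: $(F,Q^{1/2})$ is stabilizable.

\textbf{Assumption D.1}: For some walk $n_1,\dots,n_\ell$ in the graph of $\Ab$ that covers $V$, the matrix $\sum_i(F^{i-1})^TC_{n_i}^TC_{n_i}F^{i-1}$ is invertible.

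\textbf{Unexcited Modes.}
The subspace $\Nn=\bigcap_{i\ge0}\ker\bigl(Q(F^T)^i\bigr)$ is invariant under $F^T$. Write $\Nn=\Nn_-\oplus\Nn_0\oplus\Nn_+$ according as the eigenvalues have modulus less than, equal to, or greater than one. Assumption S.1 says that $\Nn_0=\Nn_+=\{0\}$. We call $X\in\mathbb{S}_+^M$ \emph{admissible} if $\ker X\cap\Nn_+=\{0\}$. Positive definite matrices are always admissible, and under S.1 every $X$ is.

\textbf{Observability Conditions: Blind Walks.}
Let $E\subset\mathbb{C}^M$ be the sum of the generalized eigenspaces of $F$ for the eigenvalues of modulus at least one. Negative powers of $F$ always refer to its restriction to $E$. Fix $d\ge1$ such that any two of these eigenvalues whose ratio is a root of unity have equal $d$-th powers. No ratio of distinct eigenvalues $\sigma_i$ of $F^d|_E$ is then a root of unity.

Let $\Ww$ be the set of unit eigenvectors of $F^d$ in $E$. If $F^dw=\sigma w$, put $\Lambda(w)=|\sigma|^{1/d}\ge1$. Sensor $n$ is \emph{blind to $w$ at lag $j$} if $C_nF^{-j}w=0$. This property has period $d$ in $j$. Let $D_j(w)$ be the diagonal $0$--$1$ matrix that marks the sensors blind to $w$ at lag $j$, and set
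\[
B(w)=D_1(w)\Ab\,D_2(w)\Ab\cdots D_d(w)\Ab,\qquad \rho(w)=\operatorname{spr}(B(w))^{1/d}\in[0,1].
\]
The tuple $(\Lambda(w),D_1(w),\dots,D_d(w))$, which we call the \emph{type} of $w$, takes finitely many values.

\textbf{Assumption D.2}: $\rho(w)<1$ for every $w\in\Ww$.

Under D.2 we define, with $\min\emptyset=\infty$ and $\log(1/0)=\infty$,
\begin{equation}\label{eq:kappa}
\kappa=\min_{w\in\Ww,\ \Lambda(w)>1}\ \frac{\log(1/\rho(w))}{2\log\Lambda(w)}\ \in(0,\infty].
\end{equation}
For $s>0$, we then have $s<\kappa$ if and only if $\rho(w)\Lambda(w)^{2s}<1$ for all $w\in\Ww$.

\begin{remark}\label{rem:d}
Replacing $d$ by a multiple changes none of $\Ww,\Lambda,\rho$, so the choice of $d$ is immaterial. Finitely many rank tests determine which types occur. If one can take $d=1$, then $\rho(w)$ is the spectral radius of the principal submatrix of $\Ab$ on $\{n:C_nw=0\}$.
\end{remark}

\subsection{A Backward Particle Representation}
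For $r=(r_1,r_2,\dots)\in V^{\mathbb{N}}$, let $\theta r=(r_2,r_3,\dots)$ and
\[
\Phi_k(r,X)=f_{r_1}\circ f_{r_2}\circ\cdots\circ f_{r_k}(X).
\]
Trace the state held by sensor $n$ at time $t$ into the past, by setting $r^{n,t}_1=n$ and $r^{n,t}_{j+1}={\to}(r^{n,t}_j,t-j)$. Iterating~\eqref{eq:gikf} gives
\begin{equation}\label{eq:back}
\Ph^n_t=\Phi_t(r^{n,t},\Ph_0),\qquad \theta r^{n,t+1}=r^{{\to}(n,t),t}.
\end{equation}
Each step uses a new matching, so $r^{n,t}$ is a Markov chain with transition matrix $\Ab$ started at $n$. Its law does not depend on $t$.

From now on $r$ denotes the chain with transition matrix $\Ab$ and uniform $r_1$. It is stationary because $\Ab$ is doubly stochastic. With $\Pp_n=\Pp(\cdot\mid r_1=n)$, the chain $r^{n,t}$ has law $\Pp_n$, and $\Pp_n\le N\Pp$.

Let $Y_k(w)$ be the number of lags $j\le k$ at which $r_j$ is not blind to $w$. The entries of a nonnegative matrix sum to at least its spectral radius, so
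\begin{equation}\label{eq:blind}
\Pp\bigl(Y_{dm}(w)=0\bigr)=N^{-1}\mathbf{1}^TB(w)^m\mathbf{1}\ge N^{-1}\rho(w)^{dm}.
\end{equation}

\section{Main Results}\label{sec:main}
We first give the exact condition for convergence.

\begin{theorem}\label{thm:crit}
For any protocol, the following are equivalent:
\begin{itemize}
\item[(a)] Assumption D.2 holds.
\item[(b)] There is a probability measure $\mu$ on $\mathbb{S}_+^M$ such that $\Ph^q_t\Longrightarrow\mu$ for every $\Ph_0\succ0$.
\end{itemize}
Under C.1 they are also equivalent to:
\begin{itemize}
\item[(c)] The pair $(F,C)$ is detectable.
\end{itemize}
Under S.1 they are also equivalent, for any fixed $\Ph_0$, to:
\begin{itemize}
\item[(d)] $\{\Ph^n_t\}$ is stochastically bounded for every $n$.
\end{itemize}
\end{theorem}

Assumption D.1 implies that $(F,C)$ is observable, so it is strictly stronger than (c). Aperiodicity is needed in (c). For example, let two sensors swap in every slot, with $F=\operatorname{diag}(2,-2)$, $C_1=[1\ \ 1]$ and $C_2=0$. Then (c) holds and D.2 fails.

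The next result describes the convergence.

\begin{theorem}\label{thm:conv}
Assume D.2. The recursion~\eqref{eq:gikf} has a stationary solution $\{(\Pt^1_t,\dots,\Pt^N_t)\}_{t\in\mathbb{Z}}$ with the following properties. Let $\mu_n$ be the law of $\Pt^n_t$, let $\mu=N^{-1}\sum_n\mu_n$, and let $\Delta_t=\max_n\|\Ph^n_t-\Pt^n_t\|$.
\begin{itemize}
\item[{[i]}] If $\Ph_0$ is admissible, then $\Ee\Delta_t^s\to0$ for $0<s<\kappa$. Hence $(\Ph^1_t,\dots,\Ph^N_t)$ converges in distribution, $\Ph^n_t\Longrightarrow\mu_n$ for every $n$, and $\Ph^q_t\Longrightarrow\mu$. If $\Ph_0$ is not admissible, then $\Ph^n_t\Longrightarrow\mu_n$ fails for every $n$.
\item[{[ii]}] If $\Nn_0=\{0\}$ and $\Ph_0$ is admissible, then for $0<s<\kappa$ there is $\alpha>0$ with $\Ee\Delta_t^s\le ce^{-\alpha t}$. If $\Nn_0\ne\{0\}$ and $\Ph_0\succ0$, then $\Delta_t\ge ct^{-2M}$ a.s.\ for $t\ge1$.
\item[{[iii]}] If C.1 holds and $\Ph_0$ is admissible, then $\Ph_t^{p_n(t)}\Longrightarrow\mu$ for every $n$.
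\item[{[iv]}] The measure $\mu_n$ depends on the protocol only through $\Ab$. The mean matrices that satisfy D.2 form a relatively open set, on which $\Ab\mapsto\mu_n$ is weakly continuous.
\end{itemize}
\end{theorem}

Under the hypotheses of~\cite{KM}, $\mu$ is the invariant measure found there, and the first case of [ii] applies to every prior. Part [iii] turns the one-sided bound of~\cite{KM} for a traveling state into convergence. Part [iv] answers the qualitative form of the robustness question raised in the conclusion of that paper. We now turn to the size of the error.

\begin{theorem}\label{thm:tail}
Assume D.2.
\begin{itemize}
\item[{[i]}] For every $0<s<\kappa$ we have $\mu(\|X\|>x)\le cx^{-s}$. If $\kappa<\infty$, then $\mu(\|X\|>x)\ge cx^{-\kappa}$ for $x\ge1$. In all cases,
\[
\lim_{x\to\infty}\frac{\log\mu(\|X\|>x)}{\log x}=-\kappa .
\]
\item[{[ii]}] For admissible $\Ph_0$ and $s>0$,
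\[
\max_n\sup_t\Ee\|\Ph^n_t\|^s<\infty\iff\rho(w)\Lambda(w)^{2s}<1\ \text{ for all }w\in\Ww .
\]
\item[{[iii]}] Suppose that $\kappa<\infty$ and that the eigenvalues of $F|_E$ have arguments in $\pi\mathbb{Q}$, for example that they are real. Then there is $b$ such that $\mu(\|X\|>x)\le cx^{-\kappa}(\log x)^b$ for $x\ge2$.
\end{itemize}
\end{theorem}

The case $s=1$ of [ii] is the exact condition for mean-square stability of the network. The exponent does not depend on $Q$ or on the $R_n$.

\begin{remark}
The proof of Theorem~\ref{thm:tail} uses only that $r$ is a stationary finite Markov chain, with $1/N$ replaced by its least stationary probability. It therefore applies to any Kalman filter whose sensor is switched by such a chain, with $\Ab$ the time-reversed transition matrix. For $F=\operatorname{diag}(2,-2)$, $C=[1\ \ 1]$ and independent losses of probability $p$, the largest $\rho(w)$ is $\sqrt p$. This recovers the known threshold $p<1/16$ (see~\cite{PS}).
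\end{remark}

The last theorem shows that Theorem~\ref{thm:tail} cannot be sharpened in general, even under all the hypotheses of~\cite{KM}. Let $\langle y\rangle$ be the distance from $y$ to $\mathbb{Z}$. A number $\omega$ is \emph{badly approximable} if $\inf_{l\ge1}l\langle l\omega\rangle>0$.

\begin{theorem}\label{thm:sharp}
Let $M=2$, $N=4$, $Q=I$, $C_1=C_3=[1\ \ 0]$ and $C_2=C_4=0$. Let $F$ be $\sqrt2$ times the rotation by $\pi\omega$, with $\omega$ irrational. In each slot, let one of the edges $\{1,2\},\{2,3\},\{3,4\}$ be chosen uniformly. Then C.1, S.1 and D.1 hold, and $\kappa=\log_2(3/2)<1$.
\begin{itemize}
\item[{[i]}] If $\omega$ is badly approximable, then $\mu_1(\|X\|>x)\le x^{-\log_23+o(1)}$. Thus $\mu_1$ has a finite mean, although $\mu$ does not.
\item[{[ii]}] For every function $\psi\ge0$ with $\psi(x)\to0$ as $x\to\infty$, there is an irrational $\omega$ such that
\[
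\limsup_{x\to\infty}x^{\kappa-\psi(x)}\mu_1(\|X\|>x)=\infty ,
\]
and hence the same holds for $\mu$. For this $\omega$, $\mu_1$ has infinite mean, and $\log\mu_1(\|X\|>x)/\log x$ has no limit.
\end{itemize}
\end{theorem}

In particular, different sensors need not share a limit law. Mean-square stability of the whole network is decided by a finite formula, whereas that of one sensor can depend on Diophantine properties of $F$.

\section{The Auxiliary Sequence $\{\Phi_k(r,X)\}$: Control Formulation}\label{sec:control}
\subsection{Control formulation of $\Phi_k$}
A \emph{trajectory} along $r$ is a real sequence $z_j=F^Tz_{j-1}+C_{r_j}^Tu_j$, $j\ge1$, with arbitrary controls $u_j$. Its cost up to lag $k$ is
\[
J_k(X)=\sum_{j=1}^k\bigl(z_{j-1}^TQz_{j-1}+|u_j|^2\bigr)+z_k^TXz_k .
\]
Completing the square gives
\begin{equation}\label{eq:one}
\xi^Tf_n(X)\xi=\xi^TQ\xi+\min_u\bigl\{|u|^2+(F^T\xi+C_n^Tu)^TX(F^T\xi+C_n^Tu)\bigr\}.
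\end{equation}
Iterating, we obtain the classical duality between filtering and control:
\begin{equation}\label{eq:dual}
\xi^T\Phi_k(r,X)\xi=\min\{J_k(X):z_0=\xi\}.
\end{equation}
Thus $\Phi_k$ is monotone in $X$ and in $Q$. Also, the part of an optimal trajectory from lag $i$ on is optimal for $\Phi_{k-i}(\theta^ir,X)$. For $v\in E$, every trajectory satisfies the telescoping identity
\begin{equation}\label{eq:pair}
v^Tz_0=(F^{-k}v)^Tz_k-\sum_{j=1}^k(C_{r_j}F^{-j}v)^Tu_j .
\end{equation}

The first lemma says that a cheap trajectory stays close to $\Nn_0$. It is proved in Appendix~\ref{app:tech}.

\begin{lemma}\label{lem:coer}
Let $X$ be admissible. For all $r$, all $k\ge0$ and all trajectories,
\[
\sum_{0\le j\le k/2}\dist(z_j,\Nn_0)^2\le c\bigl(|z_0|^2+J_k(X)\bigr).
\]
If $\Nn_0=\{0\}$, then $\sum_{j=0}^k|z_j|^2\le c\bigl(|z_0|^2+J_k(X)\bigr)$.
\end{lemma}

The second lemma constructs a cheap trajectory. For $L\ge1$ put
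\[
\gamma_L(r)=\min_{v\in E,\ |v|=1}\ \sum_{j=1}^L|C_{r_j}F^{-j}v|^2 ,
\]
with $\gamma_L=\infty$ if $E=\{0\}$.

\begin{lemma}\label{lem:steer}
There is $c_0\ge1$ such that, whenever $\gamma_L(r)>0$, every $\xi$ starts a trajectory with
\[
\sum_{j\ge0}|z_j|^2+\sum_{j\ge1}|u_j|^2\le c_0L^{2M}\bigl(1+1/\gamma_L(r)\bigr)|\xi|^2 .
\]
\end{lemma}
\begin{proof}
Let the columns of $U$ be a real orthonormal basis of $E$, with $FU=UF_E$. Then $y_j=U^Tz_j$ obeys $y_j=F_E^Ty_{j-1}+U^TC_{r_j}^Tu_j$. Put $K_j=C_{r_j}UF_E^{-j}$ and $\Gamma=\sum_{j\le L}K_j^TK_j$. The least eigenvalue of $\Gamma$ is $\gamma_L$.

Choose $u_j=-K_j\Gamma^{-1}y_0$ for $j\le L$, and $u_j=0$ for $j>L$. Then $y_j=0$ for $j\ge L$, and $\sum|u_j|^2=y_0^T\Gamma^{-1}y_0\le|\xi|^2/\gamma_L$. Solving backward from $y_L=0$ and using $\|F_E^{-l}\|\le cl^{M-1}$ gives $\sum|y_j|^2\le cL^{2M}\sum|u_j|^2$.

Let $U'$ be a real basis of the stable subspace of $F$. The sequence $U'^Tz_j$ obeys a stable linear recursion driven by $u_j$, so $\sum|U'^Tz_j|^2\le c(|\xi|^2+\sum|u_j|^2)$. Since $[U\ \ U']$ is invertible, the claim follows.
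\end{proof}

Define $H(r)=c_0\inf_LL^{2M}(1+1/\gamma_L(r))\ge1$ and $H_j=H(\theta^jr)$. A finite infimum is attained. Let $\Phi^\varepsilon_k$ denote $\Phi_k$ with $Q$ replaced by $Q+\varepsilon I$. Inserting the trajectory of Lemma~\ref{lem:steer} into~\eqref{eq:dual} gives
\begin{equation}\label{eq:H}
\|\Phi^\varepsilon_k(r,X)\|\le(1+\|Q\|+\|X\|)H(r)\qquad(k\ge0,\ 0\le\varepsilon\le1).
\end{equation}

\subsection{Properties of the bound $H$}
To estimate $H$, we show that $\gamma_L$ is small only if the walk is blind to a single eigenvector at almost every lag of a long initial stretch. The deterministic step is the following lemma, proved in Appendix~\ref{app:exp}.

\begin{lemma}\label{lem:pattern}
For every $\varepsilon\in(0,1)$ there are $b,c>0$ with the following property. For every unit $v\in E$ there are $w\in\Ww$ and $\mathcal{J}\subset\mathbb{N}$ such that $\#(\mathcal{J}\cap[1,m])\le\varepsilon m+b$ for all $m$, and
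\[
|C_nF^{-j}v|\ge cj^{-M}\Lambda(w)^{-j}\qquad\text{whenever }j\notin\mathcal{J}\text{ and }C_nF^{-j}w\ne0 .
\]
\end{lemma}

\begin{lemma}\label{lem:chern}
For every $\eta>0$ there is $\varepsilon\in(0,1)$ such that, for each fixed $b$,
\[
\Pp\bigl(Y_m(w)\le\varepsilon m+b\bigr)\le c(\rho(w)+\eta)^m\qquad(m\ge0,\ w\in\Ww).
\]
\end{lemma}
\begin{proof}
For $\zeta\in(0,1)$ put $D_j^\zeta=D_j(w)+\zeta(I-D_j(w))$. Then
\[
\Ee\zeta^{Y_m(w)}=N^{-1}\mathbf{1}^TD_1^\zeta\Ab\cdots D_m^\zeta\Ab\,\mathbf{1}.
\]
The spectral radius is continuous and there are finitely many types. Hence, for small $\zeta$, the product over one period has spectral radius below $(\rho(w)+\eta/2)^d$ for every $w$. So $\Ee\zeta^{Y_m(w)}\le c(\rho(w)+\eta/2)^m$. By Markov's inequality the probability is at most $c\zeta^{-\varepsilon m-b}(\rho(w)+\eta/2)^m$. Choose $\varepsilon$ with $\zeta^{-\varepsilon}(\rho(w)+\eta/2)\le\rho(w)+\eta$ for all $w$.
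\end{proof}

\begin{proposition}\label{prop:H}
Assume D.2 and let $0<s<\kappa$. There is $K$ such that $\Pp(\gamma_{\lceil K\log x\rceil}<1/x)\le cx^{-s}$ for large $x$. Consequently $\Ee H^s<\infty$.
\end{proposition}
\begin{proof}
We may assume $E\ne\{0\}$. Choose $\eta>0$ with $(\rho(w)+\eta)\Lambda(w)^{2s}<1$ for all $w$, and put $\beta(w)=(\rho(w)+\eta)^{-1/(2s)}>\Lambda(w)$. Take $\varepsilon$ from Lemma~\ref{lem:chern} and then $b$ from Lemma~\ref{lem:pattern}. The lower bound in Lemma~\ref{lem:pattern} is at least $c_1\beta(w)^{-j}$ for a constant $c_1\in(0,1]$. Set
\[
m(w)=\Bigl\lfloor\frac{\log(c_1^2x)}{2\log\beta(w)}\Bigr\rfloor,\qquad K=\max_w\frac1{2\log\beta(w)},\qquad L=\lceil K\log x\rceil\ge m(w).
\]
Suppose $\gamma_L<1/x$. Let $v$ attain the minimum, and take $w$ and $\mathcal{J}$ from Lemma~\ref{lem:pattern}. If $r_j$ were not blind to $w$ at some lag $j\le m(w)$ outside $\mathcal{J}$, then $\gamma_L\ge c_1^2\beta(w)^{-2j}\ge1/x$. Hence $Y_{m(w)}(w)\le\varepsilon m(w)+b$.

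This event depends on $w$ only through its type. By Lemma~\ref{lem:chern} its probability is at most $c\beta(w)^{-2sm(w)}\le cx^{-s}$. A union bound over the types proves the first claim. It follows that $\Pp(H>cx(\log x)^{2M})\le cx^{-s}$. Applying this with an exponent between $s$ and $\kappa$ gives $\Ee H^s<\infty$.
\end{proof}

Under D.2, fix $L_0$ and $\delta_0>0$ with $\Pp(\gamma_{L_0}<\delta_0)\le1/(2N)$. Call a lag $j\ge0$ \emph{good} if $\gamma_{L_0}(\theta^jr)\ge\delta_0$. At a good lag, $H_j\le h:=c_0L_0^{2M}(1+1/\delta_0)$. Let $\nu_k$ be the number of good lags $j<k$.

Whether $iL_0$ is good depends only on $r_{iL_0+1},\dots,r_{(i+1)L_0}$. Since $\Pp_n\le N\Pp$, it is good with probability at least $1/2$ given $r_1,\dots,r_{iL_0+1}$. So $\nu_k$ stochastically dominates a binomial variable with parameters $\lceil k/L_0\rceil$ and $1/2$. Hoeffding's inequality gives
\begin{equation}\label{eq:good}
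\Pp\bigl(\nu_k\le k/(4L_0)\bigr)\le e^{-k/(8L_0)},
\end{equation}
and in particular $\nu_k\to\infty$ a.s.

\section{Asymptotics of $\{\Phi_k(r,X)\}$}\label{sec:asym}
Assumption D.2 is in force in this section. Almost surely, all the $H_j$ are finite. For such $r$ and $0<\varepsilon\le1$, the sequence $\Phi_k^\varepsilon(r,0)$ increases in $k$ and is bounded by~\eqref{eq:H}. Its limit $\Pi^\varepsilon(r)$ decreases, as $\varepsilon\downarrow0$, to a matrix $\Pi(r)$. By continuity of the Riccati maps,
\begin{equation}\label{eq:fix}
\Pi^\varepsilon(r)=\Phi^\varepsilon_k(r,\Pi^\varepsilon(\theta^kr)),\qquad
\Pi(r)=\Phi_k(r,\Pi(\theta^kr)),\qquad
\|\Pi(r)\|\le(1+\|Q\|)H(r).
\end{equation}

\begin{theorem}\label{thm:aux}
If $X$ is admissible, then $\Phi_k(r,X)\to\Pi(r)$ a.s. If moreover $\Nn_0=\{0\}$, there is $\chi\in(0,1)$ such that, a.s.,
\begin{equation}\label{eq:rate}
\|\Phi_k(r,X)-\Pi(r)\|\le cH_0H_k\chi^{\nu_k}.
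\end{equation}
\end{theorem}

The proof needs the fact that unexcited modes on the unit circle are learned exactly in the limit.

\begin{lemma}\label{lem:vanish}
Almost surely, $\Pi(r)\xi=0$ for all $\xi\in\Nn_0$.
\end{lemma}
\begin{proof}
Take a basis of the complexification of $\Nn_0$ in which $F^T$ is triangular, and argue by induction along it. For the current vector $\xi$ we have $Q\xi=0$ and $F^T\xi=\lambda\xi+\xi'$, where $|\lambda|=1$ and $\Pi\xi'=0$ a.s. Write $\Pi'=\Pi(\theta r)$ and $S=I+C_{r_1}\Pi'C_{r_1}^T$. From $\Pi=f_{r_1}(\Pi')$,
\[
\xi^*\Pi\xi=\xi^*\Pi'\xi-|S^{-1/2}C_{r_1}\Pi'\xi|^2 .
\]
By stationarity, the finite variables $\xi^*\Pi\xi\le\xi^*\Pi'\xi$ have the same law, so they are equal a.s. Thus $C_{r_1}\Pi'\xi=0$, and then $\Pi\xi=\lambda F\Pi'\xi$.

The vectors $y_j=\Pi(\theta^jr)\xi$ therefore satisfy $C_{r_j}y_j=0$ and $y_{j-1}=\lambda Fy_j$ for all $j\ge1$, a.s. Along any trajectory, $z_j^Ty_j=\lambda^{-1}z_{j-1}^Ty_{j-1}$, so $|z_0^Ty_0|=|z_j^Ty_j|$. By Lemma~\ref{lem:steer}, any $z_0$ starts a trajectory with $z_j\to0$. The $y_j$ are bounded along the infinitely many good lags. Hence $z_0^Ty_0=0$ for every $z_0$, and $y_0=0$.
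\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aux}]
Fix a unit vector $\xi$.

\emph{Upper bound.} Start at $\xi$ and choose each control as the minimizer in~\eqref{eq:one} for the equation $\Pi^\varepsilon(\theta^{j-1}r)=f_{r_j}(\Pi^\varepsilon(\theta^jr))+\varepsilon I$. The resulting trajectory satisfies
\[
J_k(0)+\varepsilon\sum_{j<k}|z_j|^2\le\xi^T\Pi^\varepsilon(r)\xi\qquad\text{for all }k.
\]
So $z_k\to0$, and~\eqref{eq:dual} gives $\limsup_k\xi^T\Phi_k(r,X)\xi\le\xi^T\Pi^\varepsilon(r)\xi$. Now let $\varepsilon\downarrow0$.

\emph{Lower bound.} Let $z$ be the optimal trajectory from $\xi$ for $\Phi_k(r,X)$. For $j\le k$, use its first $j$ steps as a competitor for $\Pi(r)=\Phi_j(r,\Pi(\theta^jr))$. By~\eqref{eq:fix} and Lemma~\ref{lem:vanish},
\begin{equation}\label{eq:low}
\xi^T\Pi(r)\xi\le\xi^T\Phi_k(r,X)\xi+cH_j\dist(z_j,\Nn_0)^2 .
\end{equation}
By Lemma~\ref{lem:coer} and~\eqref{eq:H}, for large $k$ some good lag $j<\lfloor k/2\rfloor$ has $\dist(z_j,\Nn_0)^2\le cH_0/\nu_{\lfloor k/2\rfloor}$. At this lag the last term of~\eqref{eq:low} tends to zero as $k\to\infty$. This proves convergence.

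\emph{Rate.} Let $\Nn_0=\{0\}$ and $S_i=\sum_{j=i}^k|z_j|^2$. The trajectory from lag $i$ on is optimal, so Lemma~\ref{lem:coer} and~\eqref{eq:H} give $S_i\le c_2H_i|z_i|^2$ with a constant $c_2\ge2$. Therefore $S_{i+1}\le(1-1/(c_2H_i))S_i$. With $\chi=1-1/(c_2h)$,
\begin{equation}\label{eq:decay}
|z_i|^2\le S_i\le c_2H_0\chi^{\nu_i}\qquad(0\le i\le k).
\end{equation}
Taking $j=k$ in~\eqref{eq:low} gives one side of~\eqref{eq:rate}. For the other side, take the optimal trajectory for a horizon $k'>k$ and stop it at lag $k$. By~\eqref{eq:decay} for that horizon,
\[
\xi^T\Phi_k(r,X)\xi\le\xi^T\Phi_{k'}(r,X)\xi+c_2\|X\|H_0\chi^{\nu_k}.
\]
Let $k'\to\infty$.
\end{proof}

We also need a deterministic lower bound on $\Pi$. Let $E_+$ be the real spectral subspace of $F$ for the eigenvalues of modulus greater than one.

\begin{lemma}\label{lem:floor}
There is an admissible $\underline X\in\mathbb{S}_+^M$ with range $E_+$, independent of the protocol, such that $\Pi(r)\succeq\underline X$ a.s.
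\end{lemma}
\begin{proof}
If $E_+=\{0\}$, take $\underline X=0$. Otherwise choose a real basis $U_+$ of $E_+$ with $FU_+=U_+F_+$ and $\|F_+^{-1}\|<1$. Let $\underline X=\varepsilon U_+U_+^T$. For small $\varepsilon$ we have $\underline X\preceq I$ and, for every $n$,
\[
f_n(\underline X)\succeq U_+F_+\bigl(\varepsilon^{-1}I+U_+^TC_n^TC_nU_+\bigr)^{-1}F_+^TU_+^T
\succeq\frac{\|F_+^{-1}\|^{-2}}{1+\varepsilon\|C_nU_+\|^2}\,\underline X\succeq\underline X .
\]
So $\Phi_k(r,I)\succeq\underline X$ for all $k$, and Theorem~\ref{thm:aux} gives $\Pi\succeq\underline X$. The kernel $E_+^\perp$ of $\underline X$ is the spectral subspace of $F^T$ for the eigenvalues of modulus at most one. It meets $\Nn_+$ only in $0$.
\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}
We begin with Theorem~\ref{thm:conv}, on which the other proofs rely.

\subsection{Proof of Theorem~\ref{thm:conv}}
Put $\Pt^n_t=\Pi(r^{n,t})$. By~\eqref{eq:back} and~\eqref{eq:fix}, this is a stationary solution of~\eqref{eq:gikf}, and $\mu$ is the law of $\Pi(r)$. Let $\delta_t=\|\Phi_t(r,\Ph_0)-\Pi(r)\|$. Then $\Ee\Delta_t^s\le N\Ee\delta_t^s$ and $\delta_t\le cH$.

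[i] For admissible $\Ph_0$, apply Theorem~\ref{thm:aux}, Proposition~\ref{prop:H} and dominated convergence.

Suppose instead that $0\ne\xi_0\in\ker\Ph_0\cap\Nn_+$. Choose $\xi\in\Nn_+$ with $(F^T)^t\xi=\xi_0$. The uncontrolled trajectory from $\xi$ has $J_t(\Ph_0)=0$, so $\Ph^n_t$ is not admissible. The inadmissible matrices form a closed set, which has $\mu_n$-measure zero by Lemma~\ref{lem:floor}. The Portmanteau theorem rules out $\Ph^n_t\Longrightarrow\mu_n$.

[ii] Let $\Nn_0=\{0\}$. The variables $H_0$ and $H_t$ have the same law, which has a finite moment of positive order. So~\eqref{eq:good} and~\eqref{eq:rate} give $\Pp(\delta_t>e^{-\alpha't})\le ce^{-\alpha't}$ for some $\alpha'>0$. For $s<s'<\kappa$, H\"older's inequality yields
\[
\Ee\delta_t^s\le e^{-\alpha'st}+c\,(\Ee H^{s'})^{s/s'}e^{-\alpha'(1-s/s')t}.
\]

Now let $\xi\in\Nn_0$ be a unit vector, and let $\Ph_0\succ0$. There is a vector $v$ in the spectral subspace of $F$ for the unit circle with $v^T\xi=1$. It satisfies $|F^{-j}v|\le cj^{M-1}$. By~\eqref{eq:pair} and Cauchy--Schwarz, every trajectory from $\xi$ has $1\le ct^{2M}J_t(\Ph_0)$. Thus $\xi^T\Ph^n_t\xi\ge ct^{-2M}$, whereas $\Pt^n_t\xi=0$ by Lemma~\ref{lem:vanish}.

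[iii] Fix $m$, and for $t\ge m$ put $X^l_t=\Phi_m(r^{l,t},I)$. These matrices are determined by $A(t-m),\dots,A(t-1)$. Those matchings are independent of $p_n(t-m)$, whose law tends to the uniform law by C.1. Given the matchings, $p_n(t)$ is the image of $p_n(t-m)$ under a permutation. Hence $X_t^{p_n(t)}$ converges in total variation to the law of $\Phi_m(r,I)$.

By [i] and Theorem~\ref{thm:aux}, $\max_l\|\Ph^l_t-X^l_t\|$ tends to zero in probability as $t\to\infty$ and then $m\to\infty$. Since $\Phi_m(r,I)\Longrightarrow\mu$, the claim follows.

[iv] The map $\Pi$ does not involve the protocol, and $\Pp_n$ depends only on $\Ab$. Each of the finitely many types gives a function $\rho(w)$ continuous in $\Ab$, so D.2 is an open condition.

Fix $\Ab$ satisfying D.2, together with its constants $L_0,\delta_0,h$. By~\eqref{eq:fix} and Lemma~\ref{lem:floor}, at every good lag $j$,
\[
\Phi_j(r,\underline X)\preceq\Pi(r)\preceq\Phi_j\bigl(r,(1+\|Q\|)hI\bigr).
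\]
This holds a.s.\ under every protocol that satisfies D.2. Under $\Ab$, both bounds tend to $\Pi(r)$. Given $\varepsilon>0$, there is therefore $k$ such that, with $\Pp_n$-probability above $1-\varepsilon$, they are within $\varepsilon$ of each other at some good lag $j\le k$.

This event is determined by $(r_1,\dots,r_{k+L_0})$, and on it $\Pi(r)$ is within $\varepsilon$ of a function of this word. The law of the word is continuous in $\Ab$ in total variation. So, for nearby mean matrices, $\mu_n$ moves by $O(\varepsilon)$ in the Prohorov metric. \qed

\subsection{Proof of Theorem~\ref{thm:crit}}
Statement (a) implies (b) by Theorem~\ref{thm:conv}. It implies (d) by~\eqref{eq:H} and Proposition~\ref{prop:H}.

Suppose that (a) fails, so that $\rho(w)=1$ for some $w$. By~\eqref{eq:blind}, the event $\mathcal{B}=\{Y_k(w)=0\text{ for all }k\}$ has probability at least $1/N$. Fix a real unit $\xi$ with $w^T\xi\ne0$. The sequence $F^{-j}w$ is bounded. So, on $\mathcal{B}$, identity~\eqref{eq:pair} shows that every trajectory from $\xi$ has $|z_j|\ge c$ for all $j$.

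For $\Ph_0=yI$ this gives $\Pp(\|\Ph^q_t\|\ge cy)\ge1/N$ for all $t$, with $c$ independent of $y$. A common limit $\mu$ would satisfy $\mu(\|X\|\ge cy)\ge1/N$ for every $y$, which is impossible. So (b) fails.

Under S.1, Lemma~\ref{lem:coer} gives $\xi^T\Phi_t(r,\Ph_0)\xi\ge ct-1$ on $\mathcal{B}$, for every $\Ph_0$. So (d) fails.

Under C.1, the matrix $\Ab^d$ is irreducible. For each $a$, the chain $(r_{a+dk})_{k\ge0}$ then visits every sensor a.s. Since $\Pp(\mathcal{B})>0$, we get $CF^{-a}w=0$ for $1\le a\le d$. These vectors $F^{-a}w$ span a nonzero $F$-invariant subspace of $E\cap\ker C$, so (c) fails.

Conversely, if (c) fails, then $F$ has a unit eigenvector $w\in E\cap\ker C$. All $D_j(w)$ equal $I$, so $\rho(w)=1$ and (a) fails. \qed

\subsection{Proof of Theorem~\ref{thm:tail}}
For $s<\kappa$, the bounds~\eqref{eq:H} and~\eqref{eq:fix} and Proposition~\ref{prop:H} give $\sup_t\Ee\|\Ph^n_t\|^s<\infty$ and $\mu(\|X\|>x)\le cx^{-s}$.

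Let $\kappa<\infty$, and let $w$ attain the minimum in~\eqref{eq:kappa}. Write $\Lambda=\Lambda(w)>1$, so that $\rho(w)=\Lambda^{-2\kappa}$. Fix a real unit $\xi$ with $w^T\xi\ne0$, and let $k=dm$. On the event $\{Y_k(w)=0\}$, identity~\eqref{eq:pair} gives $|w^Tz_k|=\Lambda^k|w^T\xi|$ for every trajectory from $\xi$.

The real and imaginary parts of $w$ lie in the range of $\underline X$, so $z_k^T\underline Xz_k\ge c|w^Tz_k|^2$. Also $\Pi(r)\succeq\Phi_k(r,\underline X)$, by~\eqref{eq:fix} and Lemma~\ref{lem:floor}. Hence~\eqref{eq:dual} and~\eqref{eq:blind} give
\[
\mu\bigl(\|X\|\ge c\Lambda^{2dm}\bigr)\ge N^{-1}\Lambda^{-2\kappa dm}\qquad(m\ge1).
\]
The thresholds form a geometric sequence, so $\mu(\|X\|>x)\ge cx^{-\kappa}$ for $x\ge1$. This proves [i].

It follows that $\int\|X\|^\kappa d\mu_n=\infty$ for some $n$. For this $n$, admissible $\Ph_0$ and $s\ge\kappa$, weak convergence and Fatou's lemma give $\Ee\|\Ph^n_t\|^s\to\infty$. This proves [ii]. Part [iii] is proved in Appendix~\ref{app:tech}. \qed

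\subsection{Proof of Theorem~\ref{thm:sharp}}
The matrix $\Ab$ has entries $1/3$ on the three edges and diagonal $(2/3,1/3,1/3,2/3)$. Assumptions C.1 and S.1 are clear, and the walk $1,1,2,3,4$ satisfies D.1. We may take $d=1$. Exactly the sensors $2$ and $4$ are blind to the eigenvectors of $F$. Hence $\rho=2/3$, $\Lambda^2=2$ and $\kappa=\log_2(3/2)$. We work under $\Pp_1$.

\emph{Upper bound.} Let $\tau\ge1$ be the least integer with $r_{1+\tau}\in\{1,3\}$. Then $\Pp_1(\tau\ge l)=3^{1-l}$. The observations at lags $1$ and $1+\tau$ give
\[
\gamma_{1+\tau}\ge2^{-1-\tau}\bigl(1-|\cos\pi\tau\omega|\bigr)\ge2^{-\tau}\langle\tau\omega\rangle^2 .
\]
Suppose that $\langle i\omega\rangle\ge c/l$ for all $1\le i<l$. Then $H\le cl^62^l$ on $\{\tau<l\}$, and so
\begin{equation}\label{eq:ex1}
\mu_1\bigl(\|X\|>cl^62^l\bigr)\le3^{1-l}.
\end{equation}
For badly approximable $\omega$ the supposition holds for every $l$, which proves [i]. For any irrational $\omega$ it holds, with $c=1/2$, whenever $l$ is the denominator of a continued fraction convergent of $\omega$~\cite{Khi}. So~\eqref{eq:ex1} always holds for infinitely many $l$.

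\emph{Lower bound.} Let $\ell\ge2$, let $m\ge6$ be a multiple of $\ell$, and suppose that $\langle\ell\omega\rangle<2^{-m}$. Take a real unit $v$ with $C_1F^{-1}v=0$. Then $|C_1F^{-j}v|^2=2^{-j}\sin^2(\pi(j-1)\omega)$.

Let $\mathcal{G}$ be the event that, for $j\le m$, $r_j\in\{1,3\}$ occurs only when $j\equiv1\pmod\ell$. On $\mathcal{G}$,
\[
\sum_{j\le m}|C_{r_j}F^{-j}v|^2\le\pi^24^{-m}\sum_{j\ge1}j^22^{-j}=6\pi^24^{-m}<2^{-m},\qquad|F^{-m}v|^2=2^{-m}.
\]
By~\eqref{eq:pair} and Cauchy--Schwarz, every trajectory from $v$ then has $J_m(I)>2^{m-1}$. Since $\Pi\succeq Q=I$, we have $\Pi(r)\succeq\Phi_m(r,I)$. Thus $\|\Pi(r)\|>2^{m-1}$ on $\mathcal{G}$.

With probability $3^{-\ell-1}$, the walk has $r_2=\dots=r_\ell=2$, $r_{\ell+1}=3$ and $r_{\ell+2}=4$. In each later block of $\ell$ steps it may stay at $4$ throughout, or visit $3$ at the one permitted lag and return. Together these have probability $(2/3)^\ell+(2/3)^{\ell-2}/9=(5/4)(2/3)^\ell$. Using $m/\ell$ blocks, we obtain
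\begin{equation}\label{eq:ex2}
\mu_1\bigl(\|X\|>2^{m-1}\bigr)\ge3^{-\ell-1}2^{-\kappa m}(5/4)^{m/\ell}.
\end{equation}

For each $\ell$, choose such an $m=m(\ell)$ so large that the right side of~\eqref{eq:ex2} exceeds $\ell x^{-\kappa+\psi(x)}$ at $x=2^{m-1}$. This is possible because $\psi(x)\to0$. The numbers $\omega$ with $\langle\ell\omega\rangle<2^{-m(\ell)}$ for infinitely many $\ell$ form a dense $G_\delta$ set, which contains an irrational by Baire's theorem.

For this $\omega$ the $\limsup$ in [ii] is infinite. The same holds for $\mu\ge\mu_1/4$, and $\mu_1$ has infinite mean because $\kappa<1$. Finally, the ratio $-\log\mu_1(\|X\|>x)/\log x$ has lower limit at most $\kappa$. By~\eqref{eq:ex1} its upper limit is at least $\log_23>\kappa$. \qed

\section{Concluding Remarks}\label{sec:concl}
The paper shows that, on a connected aperiodic network, swapping states loses nothing in the condition for convergence: the GIKF converges whenever the centralized system is detectable. The cost of decentralization appears in the tail. Its exponent compares the growth rate of a mode with the rate at which a random walk escapes from the sensors blind to that mode.

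We have not determined the best constant $\alpha$ in Theorem~\ref{thm:conv}, or the best power of the logarithm in Theorem~\ref{thm:tail}. Nor have we determined the moment threshold of a prescribed sensor. It is at least $\kappa$, with equality at some sensor. Theorem~\ref{thm:sharp} shows that a general formula for it would have to involve arithmetic properties of $F$.

\appendices
\section{Exponential Polynomials: Facts and Results}\label{app:exp}
Recall that the eigenvalues $\sigma_i$ of $F^d|_E$ have modulus at least one, and that no ratio of two distinct ones is a root of unity. We consider sequences
\begin{equation}\label{eq:exp}
g(k)=\sum_ig_i(k)\sigma_i^{-k},
\end{equation}
where the $g_i$ are polynomials of degree less than $M$. Let $\|g_i\|$ be the largest norm of a coefficient of $g_i$. The \emph{order} of $g$ is $\sum_{g_i\ne0}(1+\deg g_i)$.

\begin{lemma}\label{lem:zeros}
For $m\ge1$ and $\varepsilon\in(0,1)$, the following holds for all sufficiently large $L$. Every scalar sequence~\eqref{eq:exp} of order between $1$ and $m$ has fewer than $\varepsilon L$ zeros in $\{0,\dots,L-1\}$.
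\end{lemma}
\begin{proof}
We use induction on $m$. A sequence of order one has no zeros. Let $g$ have order $m\ge2$ and at least $\varepsilon L$ zeros, where $L\ge4/\varepsilon$. The gaps between consecutive zeros sum to less than $L$. So at least $\varepsilon L/2-1\ge\varepsilon L/4$ of them are at most $2/\varepsilon$, and one value $l$ occurs at least $\varepsilon^2L/8$ times.

Choose $i$ with $g_i\ne0$, and put $\tilde g(k)=g(k+l)-\sigma_i^{-l}g(k)$. This lowers the contribution of $\sigma_i$ to the order by one. It preserves the degrees of the other polynomials, since $\sigma_{i'}^l\ne\sigma_i^l$ for $i'\ne i$. Thus $\tilde g$ has order $m-1$ and at least $\varepsilon^2L/8$ zeros in $\{0,\dots,L-1\}$. For large $L$ this contradicts the induction hypothesis.
\end{proof}

\begin{lemma}\label{lem:window}
Fix $\varepsilon\in(0,1)$ and the dimension of the values of $g$. There are $L$ and $c>0$ such that, for every vector-valued $g$ of the form~\eqref{eq:exp} and every $i$, the inequality
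\[
|g(k)|\ge c(1+k)^{-M}|\sigma_i|^{-k}\|g_i\|
\]
fails for fewer than $\varepsilon L$ among any $L$ consecutive nonnegative integers.
\end{lemma}
\begin{proof}
Take $L$ from Lemma~\ref{lem:zeros} with $m=M^2$. For every $S\subset\{0,\dots,L-1\}$ with $\#S\ge\varepsilon L$, the function $\max_{k\in S}|g(k)|$ is a norm on the finite-dimensional space of coefficients. There are finitely many such $S$, so all these norms are at least $c\max_i\|g_i\|$ for one $c>0$. Hence $|g(k)|<c\|g_i\|$ holds for fewer than $\varepsilon L$ values $0\le k<L$.

Apply this to $g(k_0+\cdot)$. Its $i$-th polynomial is $\sigma_i^{-k_0}g_i(k_0+\cdot)$, which has norm at least $c(1+k_0)^{-M}|\sigma_i|^{-k_0}\|g_i\|$. Since $|\sigma_i|\ge1$, this bound only decreases when $k_0$ is replaced by $k\ge k_0$.
\end{proof}

\textbf{Proof of Lemma~\ref{lem:pattern}.}
Let $E_i$ be the generalized eigenspace of $F^d$ for $\sigma_i$. Write $v=\sum_iv_i$ with $v_i\in E_i$, and choose $i$ with $|v_i|\ge1/M$. For $(n,a)\in V\times\{1,\dots,d\}$, the sequence $g^{n,a}(k)=C_nF^{-a-dk}v$ has the form~\eqref{eq:exp}. Its $i$-th polynomial is $g_i^{n,a}(k)=\sigma_i^kC_nF^{-a-dk}v_i$, which is linear in $v_i$.

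For $Z\subset V\times\{1,\dots,d\}$, let $\mathcal{L}_{i,Z}$ be the linear map $v_i\mapsto(g_i^{n,a})_{(n,a)\in Z}$ on $E_i$. There are finitely many such maps. So there is $\delta>0$, independent of $v$, such that $\max_Z\|g_i^{n,a}\|>\delta$ whenever $\mathcal{L}_{i,Z}$ is injective and $|v_i|\ge1/M$.

Now take $Z=\{(n,a):\|g_i^{n,a}\|\le\delta\}$. By the choice of $\delta$, the map $\mathcal{L}_{i,Z}$ has a nonzero kernel. The kernel is invariant under $F^{-d}$, so it contains some $w\in\Ww$, with $\Lambda(w)^d=|\sigma_i|$. We have $C_nF^{-a}w=0$ for all $(n,a)\in Z$. Consequently,
\begin{equation}\label{eq:delta}
C_nF^{-a}w\ne0\quad\text{implies}\quad\|g_i^{n,a}\|>\delta .
\end{equation}

Apply Lemma~\ref{lem:window}, with $\varepsilon/N$ in place of $\varepsilon$, to each $g^{n,a}$ with $C_nF^{-a}w\ne0$. (Pad the $C_n$ with zero rows to a common size.) Let $\mathcal{J}$ consist of all lags $j=a+dk$ at which one of the resulting inequalities fails. Then
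\[
\#(\mathcal{J}\cap[1,m])\le Nd\cdot\frac{\varepsilon}{N}\Bigl(\frac md+L\Bigr)=\varepsilon m+\varepsilon dL .
\]
Outside $\mathcal{J}$ the required bound follows from~\eqref{eq:delta}, since $1+k\le j$ and $|\sigma_i|^{-k}\ge\Lambda(w)^{-j}$. \qed

\section{Proofs in Sections~\ref{sec:control} and~\ref{sec:proofs}}\label{app:tech}
\textbf{Proof of Lemma~\ref{lem:coer}.}
Put $G=F^T$ and $\mathcal{K}=|z_0|^2+J_k(X)$. Decompose $z_j=z_j^\perp+z_j^-+z_j^0+z_j^+$ along $\Nn^\perp\oplus\Nn_-\oplus\Nn_0\oplus\Nn_+$.

The map $z\mapsto(Q^{1/2}G^iz)_{0\le i<M}$ has kernel $\Nn$. Moreover, $G^iz_j$ differs from $z_{j+i}$ by a linear function of $u_{j+1},\dots,u_{j+i}$. Hence, for $j\le k-M$,
\[
|z_j^\perp|^2\le c\sum_{i=0}^{M-1}\bigl(z_{j+i}^TQz_{j+i}+|u_{j+i+1}|^2\bigr).
\]
Since $\Nn$ is invariant, we also have $|z_j^\perp|\le c(|z_{j-1}^\perp|+|u_j|)$, which controls the at most $M$ remaining indices. Thus $\sum_{j\le k}|z_j^\perp|^2\le c\mathcal{K}$.

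For $\bullet\in\{-,0,+\}$ we have $z_j^\bullet=Gz_{j-1}^\bullet+e_j^\bullet$, with $e_j^\bullet\in\Nn_\bullet$ and $|e_j^\bullet|\le c(|z_{j-1}^\perp|+|u_j|)$. In particular $\sum_{j\le k}|e_j^\bullet|^2\le c\mathcal{K}$. Solving forward gives
\[
\sum_{j\le k}|z_j^-|^2\le c\mathcal{K},\qquad|z_k^0|^2\le c(1+k)^{2M}\mathcal{K}.
\]
By admissibility, $|z_k^+|^2\le c|X^{1/2}z_k^+|^2\le c(\mathcal{K}+|z_k^0|^2)$. The inverse of $G$ on $\Nn_+$ is stable, so solving backward from lag $k$ gives, for some $\chi_1\in(0,1)$,
\[
\sum_{j\le m}|z_j^+|^2\le c\mathcal{K}+c\chi_1^{k-m}\bigl(\mathcal{K}+|z_k^0|^2\bigr)\qquad(0\le m\le k).
\]
Take $m=\lfloor k/2\rfloor$ in general, and $m=k$ when $\Nn_0=\{0\}$. In both cases the right side is at most $c\mathcal{K}$. Finally, $\dist(z_j,\Nn_0)\le|z_j^\perp|+|z_j^-|+|z_j^+|$. \qed

\textbf{Proof of Theorem~\ref{thm:tail}[iii].}
By Remark~\ref{rem:d} we may choose $d$ so that every $\sigma_i$ is positive. Fix a horizon $L_1\ge1$ and a unit $v\in E$. Keep $i$, $w$ and $\delta$ from the proof of Lemma~\ref{lem:pattern}, and let $g=g^{n,a}$ with $C_nF^{-a}w\ne0$.

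By Lemma~\ref{lem:window} with $\varepsilon=1/2$, any $L$ consecutive integers in $[0,L_1]$ include one with $\sigma_i^k|g(k)|\ge\tau:=c\delta(1+L_1)^{-M}$. As a function of real $k$, the difference $\sigma_i^{2k}|g(k)|^2-\tau^2$ is a real exponential polynomial whose order is bounded in terms of $M$. By Rolle's theorem it either vanishes identically or has a bounded number of zeros. So it is negative on a bounded number of intervals, each containing fewer than $L$ integers of $[0,L_1]$. There are therefore constants $b_1,c_3$, independent of $v$ and $L_1$, such that
\begin{equation}\label{eq:few}
|C_nF^{-j}v|\ge c_3L_1^{-M}\Lambda(w)^{-j}\quad\text{whenever }C_nF^{-j}w\ne0,
\end{equation}
for all but at most $b_1$ lags $j\le L_1$.

Next we bound $\Pp(Y_m(w)\le b_1)$. The lags that are not blind can be chosen in at most $c(1+m)^{b_1}$ ways. The other lags form at most $b_1+1$ runs. By the Jordan form of $B(w)$, a run of length $l$ is blind with conditional probability at most $c(1+l)^N\rho(w)^l$ if $\rho(w)>0$. If $\rho(w)=0$, this probability is zero for large $l$. The Markov property gives $\Pp(Y_m(w)\le b_1)\le cm^{b_2}\rho(w)^m$ for large $m$ and some $b_2$.

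Take $L_1=\lceil K\log x\rceil$ with $K$ a large constant, and let $x$ be large. Let $m(w)$ be the largest $m\le L_1$ with $c_3^2L_1^{-2M}\Lambda(w)^{-2m}\ge1/x$. If $\gamma_{L_1}<1/x$, then~\eqref{eq:few} gives $Y_{m(w)}(w)\le b_1$ for some $w$. There are two cases:
\begin{itemize}
\item If $\Lambda(w)>1$, then $m(w)<L_1$, and $\rho(w)^{m(w)}\le\Lambda(w)^{-2\kappa m(w)}\le c(L_1^{2M}/x)^\kappa$.
\item If $\Lambda(w)=1$, then $m(w)=L_1$, and $\rho(w)^{L_1}\le x^{-\kappa}$ by D.2 and the choice of $K$.
\end{itemize}
A union bound over the types gives $\Pp(\gamma_{L_1}<1/x)\le cx^{-\kappa}(\log x)^{b_2+2M\kappa}$. Outside this event, $\|\Pi\|\le cH\le cx(\log x)^{2M}$. The claim follows. \qed

\end{document}
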